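\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On polynomial congruences in small boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, modulo a high power $q$ of a fixed prime $p$, seven variables are enough to pass the square-root barrier for polynomial congruences in boxes, however large the degree. Let $F$ be a polynomial of degree at least three in $n\geq4$ variables which defines a smooth projective hypersurface and has a zero in $\Z_p^n$. Then every cube of side
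\[
B\geq q^{\frac13+\frac1n+\eps}
\]
contains $\gg B^n/q$ solutions of $F(x)\equiv0\pmod q$. Away from a proper subvariety we obtain an asymptotic formula with a power saving. Completing the exponential sums gives the exponent $\frac12+\frac1{2n}$, and for cubic polynomials no exponent below $\frac13$ is possible in general. For an arbitrary hypersurface with nonvanishing curvature in $n\geq6$ variables, we prove the asymptotic formula for $B\geq q^{\frac12+\eps}$. In that generality the exponent $\frac12$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the solutions of a polynomial congruence that lie in a small box. Let $p$ be a prime, let $n\geq4$, and let $F\in\Z_p[x_1,\ldots,x_n]$. For $q=p^m$, consider the congruence
\begin{equation}\label{eq:congruence}
F(x_1,\ldots,x_n)\equiv0\pmod q.
\end{equation}
A \emph{cube} of side $B$ is a product $\cB\subset\R^n$ of $n$ intervals of length $B$, in arbitrary position. For a compact open set $\Omega\subset\Z_p^n$, put
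\begin{align*}
N_\Omega(\cB;q)&:=\#\{x\in\cB\cap\Z^n:\ x\in\Omega,\ F(x)\equiv0\ (\mathrm{mod}\ q)\},\\
\sigma(\Omega)&:=\lim_{m\to\infty}p^m\operatorname{vol}\{x\in\Omega:\ F(x)\equiv0\ (\mathrm{mod}\ p^m)\}.
\end{align*}
If $\nabla F\neq0$ at every zero of $F$ in $\Omega$, then the limit exists, and it is positive exactly when there is such a zero. One expects $N_\Omega(\cB;q)$ to be close to $\sigma(\Omega)B^n/q$. Completing the relevant exponential sums, and using square-root cancellation in each complete sum, confirms this for
\begin{equation}\label{eq:classical}
B\geq q^{\frac12+\frac1{2n}+\eps}.
\end{equation}
This range does not reach $q^{1/2}$ for any $n$. For prime moduli, Shparlinski \cite{Sh14} describes the square root of the modulus as the apparent limit of the general methods. We call $F$ \emph{nonsingular} if its homogenization defines a smooth hypersurface in $\bP^n$.

\begin{question}\label{question}
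Is there a number of variables, independent of the degree, for which a soluble congruence defined by a nonsingular polynomial of degree at least three has solutions in all cubes of side $q^{1/2-\delta}$, for some $\delta>0$ and all large $q$?
\end{question}

The restriction on the degree is necessary, since a quadratic congruence may have no solution of size $o(q^{1/2})$. A cubic one may have none of size $o(q^{1/3})$; see Example~\ref{ex:sharp}.

\bigskip

We answer Question~\ref{question} affirmatively when $q$ runs through the powers of a fixed prime. Our method says nothing about prime moduli.

\begin{thm}\label{thm:existence}
Let $n\geq4$, and let $F$ be nonsingular of degree at least three, with a zero in $\Z_p^n$. Let $0<\eps<1$. If $m$ is sufficiently large in terms of $F$, $p$ and $\eps$, then every cube of side $B\geq q^{\frac13+\frac1n+\eps}$ contains at least $(1-\eps)\sigma(\Z_p^n)B^n/q>0$ solutions of \eqref{eq:congruence}.
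\end{thm}

The exponent improves on \eqref{eq:classical} for every $n\geq4$, and it is smaller than $\frac12$ as soon as $n\geq7$.

\bigskip

An asymptotic formula requires a local hypothesis, because very flat points attract too many solutions (Example~\ref{ex:flat}). Let $x$ be a zero of $F$ with $\nabla F(x)\neq0$, and expand
\[
F(x+y)=F_1(x;y)+F_2(x;y)+F_3(x;y)+\cdots,
\]
where $F_i$ is homogeneous of degree $i$ in $y$. We call $x$ \emph{curved} if $F_2$ is nondegenerate on the tangent hyperplane $F_1=0$. We call a curved point \emph{regular} if the gradients of $F_1,F_2,F_3$ with respect to $y$ are linearly independent at each common zero $y\in\overline{\Q}_p^{\,n}\setminus\{0\}$ of these three forms.

\begin{thm}\label{thm:regular}
Let $n\geq4$, and suppose that every zero of $F$ in $\Omega$ is regular. For each $\eps>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:asymptotic}
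N_\Omega(\cB;q)=\big(\sigma(\Omega)+O(q^{-\delta})\big)\frac{B^n}{q}
\end{equation}
for all cubes $\cB$ of side $B\geq q^{\frac13+\frac1n+\eps}$. The implied constant depends only on $F$, $p$, $\Omega$ and $\eps$.
\end{thm}

In up to six variables, curvature alone gives the same range.

\begin{thm}\label{thm:curved}
Let $n\geq4$, and suppose that every zero of $F$ in $\Omega$ is curved. Then \eqref{eq:asymptotic} holds for $B\geq q^{\frac13+\frac1n+\eps}$ if $n\leq6$, and for $B\geq q^{\frac12+\eps}$ if $n\geq6$.
\end{thm}

\begin{remark}\label{rem:uniform}
The proofs give an integer $E=E(F,p,\Omega,\eps)$ such that \eqref{eq:asymptotic} holds uniformly for all polynomials congruent to $F$ modulo $p^E$. This lets us treat homogeneous congruences as well. If $F$ is a form of degree at least three in $n\geq5$ variables defining a smooth hypersurface in $\bP^{n-1}$ with a $\Q_p$-point, then \eqref{eq:congruence} is soluble in every cube of side $q^{\frac13+\frac1{n-1}+\eps}$ once $m$ is large. Both assertions are verified in Subsection~\ref{subsec:proofs}.
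\end{remark}

\bigskip

We recall some earlier work. The completion method for prime moduli appears in Chalk--Williams \cite{CW65} and Cochrane \cite{Co86}. Fouvry \cite{Fo00} and Fouvry--Katz \cite{FK01} extended it to wide classes of varieties by stratifying the complete sums. For prime powers, $p$-adic stationary phase gives \eqref{eq:classical} under the hypothesis of Theorem~\ref{thm:curved}. Kerr \cite{Ke13} obtained upper bounds for general polynomials and moduli from a multidimensional Vinogradov mean value theorem.

For forms, and for cubes centred at the origin, Baker \cite{Ba83} and Schmidt \cite{Sc85} reach the exponent $\frac12+\eps$, and in some cases pass it, with a number of variables that grows with the degree. Other results below the range \eqref{eq:classical} use the shape of the polynomial. Shparlinski \cite{Sh14} treats congruences with multiplicative structure. Cochrane, Ostergaard and Spencer \cite{COS17} solve diagonal congruences of degree $k$ modulo a prime $p$ in cubes of side $p^{1/k+\eps}$, given enough variables, and sums of polynomials in separate variables are studied for general moduli in \cite{CKOSW26}. For quadratic congruences modulo prime powers, see Baier, Bhandari and Haldar \cite{BBH24}. We know of no earlier result that reaches the exponent $\frac12$ for all nonsingular polynomials in a bounded number of variables.

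\subsection{The method and its antecedents}
On a residue class modulo $r\approx q^{1/3}$, the polynomial $F$ is quadratic modulo $q$. Such reductions are standard in the $p$-adic van der Corput method; see Mili\'cevi\'c \cite{Mi16} for the theory in one variable. We bound each resulting quadratic exponential sum by the square root of the number of points of a lattice in a box, and we estimate this square root on average over the residue classes.

Fractional moments of lattice height functions were estimated by Eskin, Margulis and Mozes \cite{EMM98}, and G\"otze \cite{Go04} used averages of this kind to control theta sums. Kim and Yeon \cite{KY26} proved such estimates along linear systems of real quadratic forms. Our lattices depend nonlinearly on a $p$-adic parameter. We treat them by means of an inequality that compares the lattices attached to two parameters. It is a counting version of the intersection--sum inequality of \cite{EMM98}. We apply it at every scale, in the way that Bentkus--G\"otze \cite{BG99} and Rydin Myerson \cite{RM18} apply their two-point inequalities for exponential sums.

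This reduces the problem to the integrability of a negative power of one Hessian determinant. At regular points we prove the integrability by the induction on initial Taylor terms used in \cite[Section 5]{KY26}. That a general point of a nonsingular hypersurface is regular follows by deforming lines of high contact, an argument of the type found in Landsberg \cite{La99}.

\subsection{Structure of the paper}
In Section~\ref{sec:prelim} we introduce the lattices and state the moment estimate, Proposition~\ref{prop:moment}. The theorems are derived from it in Section~\ref{sec:count}. Section~\ref{sec:moment} reduces the moment estimate to a bound for kernels of matrices, Proposition~\ref{prop:kernel}, and Section~\ref{sec:kernel} supplies that bound. Section~\ref{sec:generic} shows that regular points are generic, and Section~\ref{sec:examples} contains the examples.

\section{Preliminaries and plan of the proof}\label{sec:prelim}

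We write $|\cdot|$ for the supremum norm on real vectors and $|\cdot|_p$ for the $p$-adic absolute value. Haar measure on $\Z_p$ has mass one. We put $\e(z)=e^{2\pi iz}$, and for $x\in\Z_p$ we define $\e(x/p^j)$ by reducing $x$ modulo $p^j$. For a vector $x$ with $n$ coordinates, $x'$ denotes its first $n-1$ coordinates. We fix a field isomorphism $\overline{\Q}_p\cong\C$, and a smooth function $w\geq0$ on $\R^n$, supported in $[-1,1]^n$, with $\int w=1$. Unless stated otherwise, implied constants may depend on $F,p,\Omega,w$ and $\eps$.

\subsection{Reduction to a graph}\label{subsec:graph}
Let $x_*\in\Omega$ be a curved zero of $F$, let $p^b$ be the largest power of $p$ dividing $\nabla F(x_*)$, and take $c>b$ so large that $x_*+p^c\Z_p^n\subset\Omega$. Choose $x_0\in\Z^n$ in this ball. Then
\[
G(x):=p^{-b-c}F(x_0+p^cx)
\]
has coefficients in $\Z_p$, and modulo $p$ it is a nonconstant linear polynomial. After permuting the variables, we may assume that the coefficient of $x_n$ is a unit. By Weierstrass preparation, $G$ is the product of $f(x')-x_n$ and a unit of $\Z_p\langle x\rangle$, where $f\in\Z_p\langle x'\rangle$. Here $\Z_p\langle x\rangle$ is the ring of power series whose coefficients lie in $\Z_p$ and tend to zero. On our ball, \eqref{eq:congruence} becomes $x_n\equiv f(x')$ modulo $q/p^{b+c}$, and a cube of side $B$ becomes a cube of side $B/p^c$.

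Finitely many disjoint balls of this kind cover the zeros of $F$ in $\Omega$, and $|F|_p$ is bounded below on the rest of $\Omega$. Multiplying $F$ by a unit does not change which zeros are curved or regular: on the tangent hyperplane, it rescales $F_2$ and $F_3$ and adds a multiple of $F_2$ to $F_3$. For Theorems~\ref{thm:regular} and~\ref{thm:curved} we may therefore assume that
\begin{equation}\label{eq:graph}
F(x)=f(x')-x_n,\qquad \Omega=\Z_p^n,\qquad\sigma(\Omega)=1.
\end{equation}
For $u\in\Z_p^{n-1}$, write
\[
f(u+h)=f(u)+\nabla f(u)\cdot h+Q_u(h)+C_u(h)+\cdots,
\]
with $Q_u$ quadratic and $C_u$ cubic. All coefficients lie in $\Z_p$. Let $H_u$ be the Hessian matrix of $f$ at $u$. By curvature and compactness,
\begin{equation}\label{eq:curvature}
|\det H_u|_p\geq p^{-e_0}\qquad(u\in\Z_p^{n-1})
\end{equation}
for some integer $e_0\geq0$. To treat the two theorems together, put $\gamma=0$ in the setting of Theorem~\ref{thm:regular}, and $\gamma=\max\{0,\frac{n-6}4\}$ in that of Theorem~\ref{thm:curved}. In both cases the claimed range is $B\geq q^{\vartheta+\eps}$, where
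\begin{equation}\label{eq:theta}
\vartheta=\frac{1+\beta}3,\qquad\beta=\frac{3+2\gamma}{n}\leq\frac34.
\end{equation}

\subsection{Lattice points in boxes}
Let $\Lambda\subset\R^{2n}$ be a lattice and let $\cK$ be a box centred at the origin. The difference of two points in a translate of $\frac12\cK$ lies in $\cK$. Hence
\begin{equation}\label{eq:cover}
\#\big(\Lambda\cap(z+\tfrac12\cK)\big)\leq\#(\Lambda\cap\cK)\qquad(z\in\R^{2n}),
\end{equation}
and by covering it follows that
\begin{equation}\label{eq:doubling}
\#(\Lambda\cap c\cK)\ll_nc^{2n}\,\#(\Lambda\cap\cK)\qquad(c\geq1).
\end{equation}
If $\Lambda_1,\Lambda_2$ are sublattices of $\Lambda$, then
\begin{equation}\label{eq:sumint}
\#(\Lambda_1\cap\cK)\,\#(\Lambda_2\cap\cK)\leq\#(\Lambda\cap2\cK)\,\#(\Lambda_1\cap\Lambda_2\cap2\cK).
\end{equation}
Indeed, the map $(z_1,z_2)\mapsto z_1+z_2$ takes values in $\Lambda\cap2\cK$, and the first components of two pairs with the same sum differ by an element of $\Lambda_1\cap\Lambda_2\cap2\cK$.

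\subsection{Quadratic exponential sums}
For $\omega=(u,a)\in\Z_p^{n-1}\times\Z_p$, let
\[
S(\omega):=\begin{pmatrix}aH_u&\nabla f(u)\\ \nabla f(u)^{\intercal}&0\end{pmatrix}
\]
be the Hessian matrix of the function $af(u)$. To $(y,v)\in\Z^n\times\Z^n$ we attach the vectors $\eta=(y',-v_n)$ and $\zeta=(v',y_n)$, and we define the lattice
\[
\Lambda_j(\omega):=\{(y,v)\in\Z^{2n}:\ \zeta\equiv S(\omega)\eta\ (\mathrm{mod}\ p^j)\}.
\]
It depends only on $\omega$ modulo $p^j$. Written out, the conditions are
\begin{equation}\label{eq:explicit}
y_n\equiv\nabla f(u)\cdot y',\qquad v'+v_n\nabla f(u)\equiv aH_uy'\pmod{p^j}.
\end{equation}
For $r=p^k$ and $U>0$, put
\[
\alpha(\omega;r,U):=\#\{(y,v)\in\Lambda_k(\omega):\ |y|\leq U,\ |v|\leq r/U\}.
\]

\begin{lem}\label{lem:weyl}
Let $r=p^k$ and $\omega=(u,a)$. Let $\chi$ be a unitary character of the group
$\Gamma_u:=\{y\in\Z^n:y_n\equiv\nabla f(u)\cdot y'\ (\mathrm{mod}\ r)\}$. For $z\in\R^n$ and $0<U\leq V$, the sum
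\[
\theta:=\sum_{y\in\Gamma_u}w\Big(\frac{y-z}V\Big)\chi(y)\e\Big(\frac{aQ_u(y')}r\Big)
\]
satisfies $|\theta|\ll V^nU^{-n/2}r^{-1/2}\alpha(\omega;r,U)^{1/2}$.
\end{lem}

\begin{proof}
Let $W_y(x)=w((x+y-z)/V)\,w((x-z)/V)$. Expanding the square gives
\[
|\theta|^2\leq\sum_{\substack{y\in\Gamma_u\\|y|\leq2V}}\Big|\sum_{x\in\Gamma_u}W_y(x)\e\Big(\frac{a\,x'\cdot H_uy'}r\Big)\Big|.
\]
Detect $x\in\Gamma_u$ by $r^{-1}\sum_{b\bmod r}\e(b(\nabla f(u)\cdot x'-x_n)/r)$, and apply Poisson summation over $x\in\Z^n$. The frequencies that occur are $v/r$, where $v\in\Z^n$ is congruent to $(aH_uy'+b\nabla f(u),-b)$ modulo $r$. Since $\widehat W_y(\xi)\ll V^n(1+V|\xi|)^{-n-1}$, we get
\[
|\theta|^2\ll\frac{V^n}r\sum_{\substack{(y,v)\in\Lambda_k(\omega)\\|y|\leq2V}}\Big(1+\frac{U|v|}r\Big)^{-n-1}.
\]
Divide the range of $y$ into cubes of side $U$, and that of $v$ into cubes of side $r/U$. By \eqref{eq:cover}, the last sum is $\ll(V/U)^n\alpha(\omega;r,U)$.
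\end{proof}

Let $\cP:=\Z_p^{n-1}\times(\Z_p\setminus p^3\Z_p)$. The central estimate of the paper is the following.

\begin{prop}\label{prop:moment}
For every $\eps>0$, every $r=p^k$ and every $U$ with $r^{1/n}\leq U\leq r$,
\[
\int_{\cP}\alpha(\omega;r,U)^{1/2}\,d\omega\ll r^{\gamma+\eps}.
\]
There is an integer $E=E(f,p,\eps)$ such that this bound holds uniformly when $f$ is replaced by any element of $f+p^E\Z_p\langle x'\rangle$.
\end{prop}

For Theorem~\ref{thm:existence} we also need a geometric fact. The definition of a regular point applies equally to complex zeros.

\begin{prop}\label{prop:generic}
If $F\in\C[x_1,\ldots,x_n]$ is nonsingular of degree at least three, then all points of some dense Zariski open subset of the hypersurface $F=0$ are regular.
\end{prop}

\subsection{Plan of the proof}
We detect the congruence by additive characters. The trivial character gives the main term. The characters of conductor about $r^3$ contribute an average of sums $\theta$ of length $V=B/r$. By Lemma~\ref{lem:weyl} and Proposition~\ref{prop:moment}, their contribution relative to the main term is about $r^{3/2+\gamma}V^{-n/2}$. This is small when $V$ exceeds $r^\beta$, which explains \eqref{eq:theta}.

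To prove Proposition~\ref{prop:moment}, we reveal the $p$-adic digits of $\omega$ in blocks of a fixed length $t$. Two continuations of the same initial digits give two sublattices of a common lattice. Their intersection is governed by the kernel modulo $p^t$ of a derivative of $S$. If this kernel is small, then \eqref{eq:sumint} prevents both sublattices from having unusually many points in a box. As a result, each block of digits multiplies the moment of order $\frac12$ by at most a constant times the moment of order $\frac14$ of the size of the kernel.

\section{Counting the solutions}\label{sec:count}

Assume \eqref{eq:graph}. Let $0<\eps<\frac1{12}$, let $q$ be large, and let $B\geq q^{\vartheta+\eps}$. For $z\in\R^n$, orthogonality gives
\begin{equation}\label{eq:fourier}
N_w(z,B):=\sum_{\substack{x\in\Z^n\\q\mid F(x)}}w\Big(\frac{x-z}B\Big)=\frac1q\sum_{j=0}^mT_j,
\end{equation}
where
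\[
T_j:=\sum_{a\in(\Z/p^j\Z)^\times}\ \sum_{x\in\Z^n}w\Big(\frac{x-z}B\Big)\e\Big(\frac{aF(x)}{p^j}\Big).
\]
All estimates in this section are uniform in $z$.

\subsection{Small conductors}
\begin{lem}\label{lem:small}
We have $T_0=B^n+O(B^{n-1})$, and $T_j\ll B^{n-1}$ for $1<p^j\leq B^{1/2}$.
\end{lem}

\begin{proof}
The first assertion is a Riemann sum estimate. For the second, note that $F$ is linear in $x_n$ and that $a/p^j$ is at distance at least $B^{-1/2}$ from $\Z$. By Poisson summation, the sum over $x_n$ is $O(B^{-1})$. We estimate the sums over $a$ and $x'$ trivially.
\end{proof}

\subsection{Large conductors}
\begin{lem}\label{lem:large}
If $B^{1/2}<p^j\leq q$, then $T_j\ll B^nq^{-\eps/6}$.
\end{lem}

\begin{proof}
Put $k=\lceil j/3\rceil$ and $r=p^k$. Then $q^{1/18}\leq r\ll q^{1/3}$, and we may assume that $k\geq3$. Write the fractions in $T_j$ with denominator $r^3$. Their numerators are the residues $a$ modulo $r^3$ exactly divisible by $p^{3k-j}$. This condition depends only on $a$ modulo $r$, and it implies $p^3\nmid a$. Summing first over the numerators in one class modulo $r$, we obtain
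\begin{equation}\label{eq:Tj}
|T_j|\leq r^2\sum_{\substack{a\bmod r\\p^3\nmid a}}\Big|\sum_{\substack{x\in\Z^n\\r^2\mid F(x)}}w\Big(\frac{x-z}B\Big)\e\Big(\frac{aF(x)}{r^3}\Big)\Big|.
\end{equation}
For $u\in\{0,\ldots,r-1\}^{n-1}$, choose $x_u\in\Z^n$ congruent to $(u,f(u))$ modulo $r^3$. Every $x$ in the inner sum is uniquely of the form $x_u+ry$ with $y\in\Z^n$, and
\[
F(x_u+ry)\equiv r\big(\nabla f(u)\cdot y'-y_n\big)+r^2Q_u(y')\pmod{r^3}.
\]
Thus $r^2\mid F(x)$ if and only if $y\in\Gamma_u$. The terms with a given $u$ form a sum $\theta$ as in Lemma~\ref{lem:weyl}, with $V=B/r$ and $\chi(y)=\e(a(\nabla f(u)\cdot y'-y_n)/r^2)$.

By \eqref{eq:theta}, we have $V\gg r^{\beta+3\eps}$. Hence $U:=r^{\beta+2\eps}$ satisfies $r^{1/n}\leq U\leq\min\{V,r\}$. Lemma~\ref{lem:weyl} and Proposition~\ref{prop:moment} now give
\[
T_j\ll r^{n+2}\,V^nU^{-n/2}r^{-1/2}\int_{\cP}\alpha(\omega;r,U)^{1/2}\,d\omega\ll B^nr^{\frac32+\gamma+\eps}U^{-n/2}.
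\]
Since $n\beta/2=\frac32+\gamma$, the right-hand side is $B^nr^{-(n-1)\eps}\leq B^nq^{-\eps/6}$.
\end{proof}

\subsection{Proofs of the theorems}\label{subsec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:regular} and~\ref{thm:curved}]
We may assume \eqref{eq:graph} and $\eps<\frac1{12}$. Let $\cB$ be a cube of side $B\geq q^{\vartheta+\eps}$, and put $B_1=Bq^{-\eps/2}$. Apply \eqref{eq:fourier} and Lemmas~\ref{lem:small} and~\ref{lem:large} with $B_1$ and $\eps/2$ in place of $B$ and $\eps$. This gives
\[
N_w(z,B_1)=\big(1+O(q^{-\eps/13})\big)B_1^n/q.
\]
Let $\cB^\pm$ be the cubes concentric with $\cB$ of side $B\pm2B_1$. Then
\[
B_1^{-n}\int_{\cB^-}N_w(z,B_1)\,dz\leq N_\Omega(\cB;q)\leq B_1^{-n}\int_{\cB^+}N_w(z,B_1)\,dz,
\]
and \eqref{eq:asymptotic} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The zeros of $F$ in $\Z_p^n$ form a nonempty compact analytic manifold $X$, and $\sigma(\Omega)$ is the measure of $X\cap\Omega$ for the Leray form $dx/dF$. The hypersurface $F=0$ is geometrically irreducible. So, by Proposition~\ref{prop:generic}, the points of $X$ that are not regular lie in a closed set of measure zero. We can therefore choose a compact open set $\Omega$ that contains only regular zeros and has $\sigma(\Omega)\geq(1-\eps/2)\sigma(\Z_p^n)$. Now apply Theorem~\ref{thm:regular}.
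\end{proof}

\begin{proof}[Proof of the assertions in Remark~\ref{rem:uniform}]
If $F$ is changed by a multiple of $p^E$ with $E$ large, then the same balls may be used in Subsection~\ref{subsec:graph}, and each $f$ changes by a multiple of $p^{E-b-c}$. The constants in this section depend on $f$ only through Proposition~\ref{prop:moment}, so the first assertion follows.

Now let $F$ be a form as in the remark. We may assume that it has a zero in $\Z_p^n$ whose last coordinate $c_*$ is nonzero. The polynomial $F(x',c_*)$ in $n-1$ variables is nonsingular. As in the preceding proof, some ball contains a zero of it and contains only regular zeros. Every sufficiently long interval contains an integer $x_n\equiv c_*\pmod{p^E}$, and we apply the first assertion to the polynomial $x'\mapsto F(x',x_n)$.
\end{proof}

\section{Proof of the moment estimate}\label{sec:moment}

\subsection{Kernels of the derivative}
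For $\omega=(u,a)$ and $\xi=(h,s)\in\Z_p^{n-1}\times\Z_p$, the derivative of $S$ at $\omega$ in the direction $\xi$ is
\begin{equation}\label{eq:A}
A_\omega(\xi)=\begin{pmatrix}sH_u+a\nabla^2C_u(h)&H_uh\\(H_uh)^{\intercal}&0\end{pmatrix}.
\end{equation}
For $t\geq1$, put
\[
\kappa_t(\omega,\xi):=\#\{\eta\in(\Z/p^t\Z)^n:\ A_\omega(\xi)\eta\equiv0\ (\mathrm{mod}\ p^t)\}.
\]
This number depends only on $\omega$, $\xi$ and $f$ modulo $p^t$.

\begin{prop}\label{prop:kernel}
For each fixed $\omega\in\cP$ and all $t\geq1$,
\[
\int_{\Z_p^n}\kappa_t(\omega,\xi)^{1/4}\,d\xi\ll_\omega t\,p^{\gamma t}.
\]
\end{prop}

We postpone the proof to Section~\ref{sec:kernel}.

\subsection{A mean-value inequality}
Fix $r=p^k$ and $U$ as in Proposition~\ref{prop:moment}. Put $\mu=Ur^{-1/2}$ and $\cK=\{(y,v):|y|\leq\mu,\ |v|\leq\mu^{-1}\}$. For $j\geq0$ and $\tau\in\R$, define
\[
\alpha_j(\omega,\tau):=\#\big(\Lambda_j(\omega)\cap p^{j/2+\tau}\cK\big)\geq1.
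\]
Thus $\alpha_k(\omega,0)=\alpha(\omega;r,U)$.

\begin{lem}\label{lem:twopoint}
There is a constant $c_n$, depending only on $n$, with the following property. Let $j\geq t\geq1$, let $\omega,\xi_1,\xi_2\in\Z_p^n$, and put $\omega_i=\omega+p^j\xi_i$. Then for every $\tau\in\R$,
\[
\alpha_{j+t}(\omega_1,\tau)\,\alpha_{j+t}(\omega_2,\tau)\leq c_n\,\kappa_t(\omega,\xi_1-\xi_2)\,\alpha_j(\omega,\tau+\tfrac t2)\,\alpha_j(\omega,\tau-\tfrac t2).
\]
\end{lem}

\begin{proof}
Write $L=\Lambda_j(\omega)$ and $L_i=\Lambda_{j+t}(\omega_i)\subset L$. Since $2j\geq j+t$, Taylor's formula gives
\[
S(\omega_1)-S(\omega_2)\equiv p^jA_\omega(\xi_1-\xi_2)\pmod{p^{j+t}}.
\]
Every element of $L_1\cap L_2$ therefore satisfies $A_\omega(\xi_1-\xi_2)\eta\equiv0\pmod{p^t}$. The elements of $L_i$ with $\eta\equiv0\pmod{p^t}$ are exactly those of $p^tL$. Hence $p^tL$ is a sublattice of $L_1\cap L_2$ of index at most $\kappa:=\kappa_t(\omega,\xi_1-\xi_2)$. Let $\cK'=p^{(j+t)/2+\tau}\cK$. By \eqref{eq:sumint}, and by \eqref{eq:cover} applied to each coset of $p^tL$,
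\[
\#(L_1\cap\cK')\,\#(L_2\cap\cK')\leq\kappa\,\#(L\cap2\cK')\,\#(L\cap4p^{-t}\cK').
\]
The factors $2$ and $4$ are removed by \eqref{eq:doubling}.
\end{proof}

To absorb the shifts $\pm t/2$, we take geometric means along a random walk. Suppose that $k=j_0+Nt$ with $j_0\geq t$ and $N\geq0$. Let $Z_l$ be a sum of $l$ independent uniform random signs, with $Z_0=0$. For $0\leq i\leq N$, define
\[
\Phi_i(\omega):=\exp\Big(\mathbb E\log\alpha_{j_0+it}\big(\omega,\tfrac t2Z_{N-i}\big)\Big).
\]
This function depends only on $\omega$ modulo $p^{j_0+it}$. By \eqref{eq:doubling} and the bound $\mathbb E|Z_N|\leq\sqrt N$, we have
\begin{equation}\label{eq:ends}
\Phi_N(\omega)=\alpha(\omega;r,U),\qquad\Phi_0(\omega)\ll_np^{nt\sqrt N}\alpha_{j_0}(\omega,0).
\end{equation}

\begin{lem}\label{lem:mean}
Let $0\leq i<N$ and $j=j_0+it$. For every $\omega\in\Z_p^n$,
\[
\int_{\Z_p^n}\Phi_{i+1}(\omega+p^j\xi)^{1/2}\,d\xi\leq\Phi_i(\omega)^{1/2}\int_{\Z_p^n}\big(c_n\kappa_t(\omega,\xi)\big)^{1/4}\,d\xi.
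\]
\end{lem}

\begin{proof}
Put $Y(\xi)=\Phi_{i+1}(\omega+p^j\xi)/\Phi_i(\omega)$. Take logarithms in Lemma~\ref{lem:twopoint} and average over $\tau=\frac t2Z_{N-i-1}$. This gives
\[
Y(\xi_1)Y(\xi_2)\leq c_n\kappa_t(\omega,\xi_1-\xi_2).
\]
Let $\lambda>0$. If the set $\{Y>\lambda\}$ contains a point $\xi_0$, then it is contained in $\xi_0+\{\xi:c_n\kappa_t(\omega,\xi)>\lambda^2\}$. Hence
\[
\operatorname{vol}\{Y>\lambda\}\leq\operatorname{vol}\{\xi:(c_n\kappa_t(\omega,\xi))^{1/2}>\lambda\}.
\]
Integrating against $d(\lambda^{1/2})$ proves the lemma.
\end{proof}

\subsection{The initial level}
The box $\cK$ need not be a cube, so we cannot start from a bounded $j_0$. Put $P_*=\mu^2$ if $\mu\geq1$, and $P_*=\mu^{-2n/(n-2)}$ if $\mu<1$. The assumption $r^{1/n}\leq U\leq r$ gives $1\leq P_*\leq r$.

\begin{lem}\label{lem:start}
If $P=p^j$ satisfies $P\asymp P_*$, then $\int_{\cP}\alpha_j(\omega,0)^{1/2}\,d\omega\ll1$. The implied constant depends only on $n$, $p$, $e_0$ and the constants in $P\asymp P_*$.
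\end{lem}

\begin{proof}
If $\mu\geq1$, we are counting solutions of \eqref{eq:explicit} with $|y|\ll P$ and $|v|\ll1$. Since $|\det(aH_u)|_p\gg1$ on $\cP$, each $v$ leaves $O(1)$ choices for $y'$ modulo $P$, and $y'$ determines $y_n$ modulo $P$. Thus $\alpha_j(\omega,0)\ll1$.

If $\mu<1$, we are counting solutions with $|y|\leq M$ and $|v|\leq P/M$, where $M=\mu P^{1/2}\asymp P^{1/n}$. Two solutions with the same $y$ differ by a solution with $y=0$. Hence $\alpha_j(\omega,0)\leq R_1(g)R_2(g)$, where $g=\nabla f(u)$ and
\begin{align*}
R_1(g)&:=\#\{y\in\Z^n:\ |y|\leq M,\ y_n\equiv g\cdot y'\ (\mathrm{mod}\ P)\},\\
R_2(g)&:=\#\{v\in\Z^n:\ |v|\leq2P/M,\ v'+v_ng\equiv0\ (\mathrm{mod}\ P)\}.
\end{align*}
By \eqref{eq:curvature} and Taylor's formula, $\nabla f$ is injective on each ball of radius $p^{-e_0-1}$. Its Jacobian has absolute value at least $p^{-e_0}$, so it carries Haar measure to a measure of bounded density. Since $(R_1R_2)^{1/2}\leq R_1+R_2$, it suffices to bound the means of $R_1$ and $R_2$ over $g\in\Z_p^{n-1}$.

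Let $y\neq0$ and $d=\gcd(y',P)$. The set of $g$ for which $y$ is counted is empty unless $d\mid y$, and then it has measure $d/P$. Likewise, let $v\neq0$ and $d=\gcd(v_n,P)$. The set of $g$ for which $v$ is counted is empty unless $d\mid v$, and then it has measure $(d/P)^{n-1}$. Therefore
\[
\int(R_1+R_2)\,dg\ll1+\sum_{d\mid P}\Big(\frac Md\Big)^n\frac dP+\sum_{d\mid P}\Big(\frac P{Md}\Big)^n\Big(\frac dP\Big)^{n-1}\ll1.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:moment}}
Let $\omega_*\in\cP$. By Proposition~\ref{prop:kernel}, we can choose $t\geq3$, depending on $\omega_*$ and $\eps$, such that
\begin{equation}\label{eq:choice}
\int_{\Z_p^n}\big(c_n\kappa_t(\omega,\xi)\big)^{1/4}\,d\xi\leq p^{(\gamma+\eps/2)t}
\end{equation}
for $\omega=\omega_*$. Then \eqref{eq:choice} holds throughout the ball $\mathcal U=\omega_*+p^t\Z_p^n\subset\cP$. Finitely many such balls cover $\cP$, so it is enough to estimate the integral over $\mathcal U$.

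We may assume that $k\geq t$, since the bound is trivial for bounded $r$. Choose $j_0\equiv k\pmod t$ with $t\leq j_0\leq k$ and $p^{j_0}\asymp_tP_*$, and write $k=j_0+Nt$. Lemma~\ref{lem:mean} and \eqref{eq:choice} give
\[
\int_{\mathcal U}\Phi_{i+1}^{1/2}\,d\omega\leq p^{(\gamma+\eps/2)t}\int_{\mathcal U}\Phi_i^{1/2}\,d\omega\qquad(0\leq i<N).
\]
We iterate this and then use \eqref{eq:ends} and Lemma~\ref{lem:start}. As $Nt\leq k$, the result is
\[
\int_{\mathcal U}\alpha(\omega;r,U)^{1/2}\,d\omega\ll r^{\gamma+\eps/2}p^{n\sqrt{tk}}\ll r^{\gamma+\eps}.
\]
The only properties of $f\in\Z_p\langle x'\rangle$ used here are \eqref{eq:curvature} and finitely many inequalities \eqref{eq:choice}. These depend only on $f$ modulo a fixed power of $p$, which proves the last assertion of the proposition.\qed

\section{Proof of Proposition~\ref{prop:kernel}}\label{sec:kernel}

\subsection{The determinant}
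Fix $\omega=(u,a)\in\cP$, so that $a\neq0$, and drop $\omega$ and $u$ from the notation. Put $D(\xi)=\det A(\xi)$, a form of degree $n$ in $\xi=(h,s)$. The Smith normal form gives
\begin{equation}\label{eq:smith}
\kappa_t(\xi)\leq|D(\xi)|_p^{-1}.
\end{equation}
From \eqref{eq:A} we find
\begin{equation}\label{eq:bordered}
D(h,s)=-(Hh)^{\intercal}\operatorname{adj}\big(sH+a\nabla^2C(h)\big)Hh.
\end{equation}
As a polynomial in $s$, this has degree $n-2$ and leading coefficient $-2\det H\cdot Q(h)$. Its other coefficients have degree at least three in $h$.

\subsection{Curved points}
Suppose that $Q(h)\neq0$, and let $\rho_1,\ldots,\rho_{n-2}\in\overline{\Q}_p$ be the roots of $D(h,\cdot)$. Fix $b$ with $p^b>n$. The class $s+p^t\Z_p$ splits into $p^b$ classes modulo $p^{t+b}$, and each root is within $p^{-t-b}$ of at most one of them. So there is $s_1\equiv s\pmod{p^t}$ with
\[
|s_1-\rho_i|_p\gg\max\{|s-\rho_i|_p,p^{-t}\}\qquad(1\leq i\leq n-2).
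\]
Since $\kappa_t(h,s)=\kappa_t(h,s_1)$, it follows from \eqref{eq:smith} that
\[
\kappa_t(h,s)\ll|Q(h)|_p^{-1}\prod_{i=1}^{n-2}\max\{|s-\rho_i|_p,p^{-t}\}^{-1}.
\]
For any $\rho\in\overline{\Q}_p$, the set of $s\in\Z_p$ with $|s-\rho|_p\leq\delta$ has measure at most $\delta$. H\"older's inequality therefore gives
\begin{align*}
\int_{\Z_p}\kappa_t(h,s)^{1/4}\,ds&\ll|Q(h)|_p^{-1/4}\sup_\rho\int_{\Z_p}\max\{|s-\rho|_p,p^{-t}\}^{-\frac{n-2}4}\,ds\\
&\ll|Q(h)|_p^{-1/4}\,t\,p^{t\max\{0,(n-6)/4\}}.
\end{align*}
The function $|Q|_p^{-1/4}$ is integrable on $\Z_p^{n-1}$. To see this, choose coordinates in which the coefficient of $h_1^2$ is nonzero, factor $Q$ as a polynomial in $h_1$, and use the Cauchy--Schwarz inequality. This proves Proposition~\ref{prop:kernel} in the setting of Theorem~\ref{thm:curved}.

\subsection{Singularity exponents of discriminants}
For a nonzero polynomial $G$ on $\C^R$, let $c_z(G)$ be the supremum of the $\lambda>0$ for which $|G|^{-2\lambda}$ is integrable near $z$. We use three standard facts.

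\begin{lem}\label{lem:lct}
Let $G$ be a nonzero polynomial in $R$ variables, and let $0<c\leq1$.
\begin{enumerate}
\item If $G_z$ is the lowest nonzero homogeneous part of $\xi\mapsto G(z+\xi)$, then $c_z(G)\geq c_0(G_z)$.
\item If $G$ is homogeneous of degree at most $R$ and $c_z(G)\geq c$ for all $z\neq0$, then $c_0(G)\geq c$.
\item If $G$ has coefficients in $\Q_p$ and $c_z(G)\geq c$ for all $z\in\C^R$, then $|G|_p^{-\lambda}$ is integrable on $\Z_p^R$ for $0<\lambda<c$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is a consequence of the semicontinuity theorem of Demailly and Koll\'ar \cite{DK01}; see \cite[Lemma 5.4]{KY26}. Part (2) follows by passing to polar coordinates. For (3), take a log resolution of $G$ defined over $\Q_p$. Let $N_i$ and $\nu_i-1$ be the orders of $G$ and of the Jacobian along its divisors. Then $\min_zc_z(G)=\min_i\nu_i/N_i$, and the change of variables formula shows that the $p$-adic integral converges for $\lambda<\min_i\nu_i/N_i$; see \cite{DK01} and \cite[Chapter 8]{Ig00}.
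\end{proof}

The induction in the next proof follows the pattern of \cite[Lemma 5.5]{KY26}.

\begin{lem}\label{lem:disc}
Let $\xi\mapsto M(\xi)$ be a linear map from $\C^R$ to the complex symmetric matrices of some size. Let $z\in\C^R$ and $K=\ker M(z)$. Suppose that the quadratic forms $\eta\mapsto\eta^{\intercal}M(\xi)\eta$, for $\xi\in\C^R$, have no common zero in $K\setminus\{0\}$. Then $\det M$ is not identically zero, and $c_z(\det M)\geq1$.
\end{lem}

\begin{proof}
We use induction on $l=\dim K$, the case $l=0$ being trivial. Let $\mathcal W$ be the space of restrictions of the forms $M(\xi)$ to $K$, and let $\Delta$ be the determinant on $\mathcal W$, taken in a fixed basis of $K$. The forms in $\mathcal W$ have no common nonzero zero. Hence $\dim\mathcal W\geq l$, and by Bertini's theorem a general member of $\mathcal W$ is nondegenerate. So $\Delta$ is a nonzero form of degree $l$.

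A nonzero $z_1\in\mathcal W$ has a kernel of dimension less than $l$, and the induction hypothesis gives $c_{z_1}(\Delta)\geq1$. By Lemma~\ref{lem:lct}(2), $c_0(\Delta)\geq1$. Finally, computing in a basis that extends the basis of $K$, we see that the lowest homogeneous part of $\det M(z+\xi)$ is a nonzero multiple of $\Delta(M(\xi)|_K)$. The linear map $\xi\mapsto M(\xi)|_K$ is onto $\mathcal W$, so Fubini's theorem and Lemma~\ref{lem:lct}(1) complete the induction.
\end{proof}

\subsection{Regular points}
Suppose now that $(u,f(u))$ is regular. This means that $\nabla Q$ and $\nabla C$ are linearly independent at every nonzero common zero of $Q$ and $C$. The matrix $A(\xi)$ is the Hessian at $\xi$ of the cubic form
\[
\Psi(h,s):=sQ(h)+aC(h),
\]
so that $\eta^{\intercal}A(\xi)\eta=2\,\xi\cdot\nabla\Psi(\eta)$. The common zeros of these quadratic forms are thus the critical points of $\Psi$. At a critical point we have $Q(h)=0$ and $s\nabla Q(h)+a\nabla C(h)=0$, and Euler's identity gives $C(h)=0$. Since $a\neq0$, regularity forces $h=0$. Hence every common zero is a multiple of $\eta_0=(0,\ldots,0,1)$.

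We claim that $c_z(D)\geq\frac12$ for every $z=(h,s)\in\C^n$.

\textbf{Case 1.} $h\neq0$. Then $A(z)\eta_0=(Hh,0)\neq0$, so $\ker A(z)$ contains no nonzero common zero. Lemma~\ref{lem:disc} gives $c_z(D)\geq1$.

\textbf{Case 2.} $h=0$ and $s\neq0$. By \eqref{eq:bordered}, the lowest homogeneous part of $D$ at $z$ is a nonzero multiple of $Q$. Factoring $Q$ in one variable shows that $c_0(Q)\geq\frac12$, and Lemma~\ref{lem:lct}(1) gives $c_z(D)\geq\frac12$.

\textbf{Case 3.} $z=0$. Since $D$ is a form of degree $n$ in $n$ variables, the claim follows from the first two cases and Lemma~\ref{lem:lct}(2).

By Lemma~\ref{lem:lct}(3), $|D|_p^{-1/4}$ is integrable on $\Z_p^n$. Together with \eqref{eq:smith}, this proves Proposition~\ref{prop:kernel} with $\gamma=0$.\qed

\section{Proof of Proposition~\ref{prop:generic}}\label{sec:generic}

Let $d=\deg F\geq3$, let $X\subset\C^n$ be the hypersurface $F=0$, and let $\overline X\subset\bP^n$ be its smooth, irreducible closure. The Gauss map of $\overline X$ is given by forms of degree $d-1>0$ without common zero. It is therefore finite, and so it is an immersion on a dense open set. At a point of $X$, its differential is injective exactly when the point is curved. Thus a general point is curved.

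Let $\mathcal Y$ be the variety of pairs $(x,y)\in X\times(\C^n\setminus\{0\})$ at which $F_1,F_2,F_3$ vanish and have linearly dependent gradients in $y$. We must show that $\mathcal Y$ does not dominate $X$. Suppose that an irreducible component $Y$ does. Let $k\in\{4,5,\ldots\}\cup\{\infty\}$ be the smallest order of vanishing at $T=0$ of the polynomial
\[
g(T):=F(x+Ty)
\]
as $(x,y)$ ranges over $Y$. By generic smoothness, we may fix a smooth point $(x,y)\in Y$ at which this order is exactly $k$ and the differential of $Y\to X$ is onto. Put
\[
W:=\{b\cdot\nabla F(x+Ty):\ b\in\C^n\}\subset\C[T].
\]
The coefficient of $T^{i-1}$ in $\nabla F(x+Ty)$ is $\nabla_yF_i(x;y)$. So the linear dependence of the three gradients says that
\begin{equation}\label{eq:notonto}
W\to\C[T]/(T^3)\ \text{ is not surjective.}
\end{equation}

Let $\phi=b\cdot\nabla F(x+Ty)\in W$ satisfy $\phi(0)=0$. Then $b$ is tangent to $X$ at $x$, so it lifts to a tangent vector $(b,b_1)$ of $Y$. The relation $g\equiv0\pmod{T^k}$ holds identically on $Y$. Differentiating it along $(b,b_1)$ gives
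\begin{equation}\label{eq:descent}
\phi\equiv T\phi_1\pmod{T^k},\qquad\text{where }\phi_1=-b_1\cdot\nabla F(x+Ty)\in W.
\end{equation}
When $k=\infty$, this congruence is an equality. Consequently, if $W$ has an element vanishing at $0$ to order exactly $l$, with $1\leq l<k$, then it has one of order $l-1$. If some element had order $l$ with $2\leq l<k$, then $W$ would contain elements of orders $0$, $1$ and $2$, contrary to \eqref{eq:notonto}. So there is no such element.

If $k$ is finite, this is a contradiction, because $g'=y\cdot\nabla F(x+Ty)\in W$ has order $k-1\geq3$.

If $k=\infty$, then the line $x+Ty$ lies in $X$, and every nonzero element of $W$ has order at most one. Hence $\dim W\leq2$, and \eqref{eq:descent} shows that $W\subset\C\phi_0+\C T\phi_0$ for some nonzero $\phi_0\in W$. The partial derivatives of the homogenization of $F$ all restrict on the line to elements of $W$. For the homogenizing variable this follows from Euler's identity, which gives the restriction $dg-Tg'-x\cdot\nabla F(x+Ty)=-x\cdot\nabla F(x+Ty)$. Since $\overline X$ is smooth, these derivatives have no common zero on the projective line. At its finite points, this forces $\phi_0$ to be constant. At its point at infinity, it forces some element of $W$ to have degree $d-1\geq2$. These two conclusions are incompatible, and the proof is complete.\qed

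\section{Examples}\label{sec:examples}

\begin{example}[The exponents $\frac12$ and $\frac13$]\label{ex:sharp}
Let $p=5$ and $d\in\{2,3\}$, and put
\[
F(x)=2(x_1^d+\cdots+x_n^d)-1.
\]
This polynomial is nonsingular, and its zero $(1,1,1,0,\ldots,0)$ modulo $5$ lifts to $\Z_5^n$. Its values at integer points are odd. So every solution of \eqref{eq:congruence} has $|F(x)|\geq q$, and hence $|x|\gg q^{1/d}$.

When $d=2$, all zeros are curved. Thus the exponent $\frac12$ in Theorem~\ref{thm:curved} cannot be lowered for any $n$, and Theorem~\ref{thm:existence} fails for quadrics in seven or more variables. When $d=3$, the example shows that the term $\frac13$ in Theorem~\ref{thm:existence} cannot be replaced by a smaller constant. We do not know whether the term $\frac1n$ is needed.
\end{example}

\begin{example}[Flat points]\label{ex:flat}
Let $d\geq5n$ and $F(x)=x_1^d+\cdots+x_n^d-1$, which is nonsingular. Every $x\in\Z^n$ with $x_n=1$ and $p^{\lceil m/d\rceil}\mid x'$ solves \eqref{eq:congruence}. For $B=q^{3/4}$, the cube $[0,B]^n$ therefore contains
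\[
\gg B^{n-1}q^{-(n-1)/d}\geq q^{1/20}\,B^n/q
\]
solutions. So the lower bound in Theorem~\ref{thm:existence} cannot be replaced by an asymptotic formula, and Theorems~\ref{thm:regular} and~\ref{thm:curved} need some hypothesis on the zeros in $\Omega$ even when $F$ is nonsingular.
\end{example}

\end{document}
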